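\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\e}{\mathbb E}

\begin{document}

\title{Concentration of Laguerre and Jacobi ensembles\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Huang and Harrow proved tail bounds for the maximal distance from the Laguerre and Jacobi ensembles to the zeros of the corresponding orthogonal polynomials. We give a short proof that uses no random matrix model and no tail bound for the chi-square or beta distribution. One integration by parts yields a sub-Gaussian bound for the angles of the Jacobi ensemble, from which both theorems follow for all admissible parameters. In the Jacobi case, the rate improves from $a+b$ to $a+b+\beta(n-1)$. A second integration by parts proves their bounds for the first and second moments.

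\end{abstract}

\section{Introduction}

The Laguerre and Jacobi ensembles describe the eigenvalues of sample covariance matrices and of products of random projectors, respectively. They can also be viewed as systems of mutually repelling charges on a half-line or an interval. In this picture, the zeros of the Laguerre and Jacobi polynomials are equilibrium positions, as Stieltjes discovered \cite[Section 6.7]{Sze75}.

Dette, Imhof, and Nagel \cite{DI07, DN09} showed that for large parameters, every eigenvalue is close to the corresponding zero with high probability. Huang and Harrow \cite{HH22} sharpened these estimates and added bounds for two moments of the Jacobi ensemble. All three papers start from the tridiagonal random matrix models of Refs.~\cite{DE02, KN04}. They identify the zeros with the spectrum of a deterministic matrix, control the random entries by tail bounds (Ref.~\cite{HH22} imports these from Refs.~\cite{DI07, ZZ20}), and apply eigenvalue perturbation theory. The moment bounds of Ref.~\cite{HH22} additionally take two Chernoff-type lemmas and four separate estimates.

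Here we work directly with the probability density function. Charges that have fallen a distance $t$ below their equilibrium positions feel, in total, a restoring force proportional to $t$. Integration by parts converts this into a differential inequality for the expected number of such charges, and solving the inequality gives a Gaussian tail. One argument covers both ensembles. Its only outside inputs are textbook formulas for the Jacobi and Laguerre polynomials.

Section \ref{s:r} states the theorems of Ref.~\cite{HH22} together with the versions proved here and discusses related work. Section \ref{s:p} contains the proofs.

\section{Results} \label{s:r}

We adopt the normalizations of Ref.~\cite{HH22}. Throughout, $n\ge1$ is the number of eigenvalues and $\beta>0$ is arbitrary. The Laguerre and Jacobi polynomials $L_n^{(p)}$ and $P_n^{p,q}$ are the standard ones \cite{Sze75}.

\subsection{Laguerre ensemble}

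\begin{definition} [Laguerre ensemble]
For $\alpha>(n-1)\beta/2$, the $\beta$-Laguerre ensemble is the distribution on $0<\lambda_1<\cdots<\lambda_n$ with density
\begin{equation}
f_\textnormal{Lag}(\lambda)\propto\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_{i=1}^n\lambda_i^{\alpha-\frac{(n-1)\beta}2-1}e^{-\lambda_i/2}.
\end{equation}
\end{definition}

Write $x_1<\cdots<x_n$ for the zeros of $L_n^{(2\alpha/\beta-n)}(x/\beta)$.

\begin{theorem} [Theorem 3 in Ref.~\cite{HH22}] \label{thm:hl}
With absolute constants $C_1,C_2>0$, every $\epsilon>0$ satisfies
\begin{equation}
\Pr\left(\frac1{2\alpha}\max_i|\lambda_i-x_i|>\epsilon\right)\le C_1ne^{-C_2\alpha\epsilon\min\{\epsilon,1\}}.
\end{equation}
\end{theorem}

We prove it in the following form.

\begin{theorem} \label{thm:l}
For all $s,\epsilon>0$,
\begin{gather}
\Pr\left(\max_i\left|\sqrt{\lambda_i}-\sqrt{x_i}\right|>s\right)\le3ne^{-s^2/8},\label{eq:sqrt}\\
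\Pr\left(\frac1{2\alpha}\max_i|\lambda_i-x_i|>\epsilon\right)\le3ne^{-\alpha(\sqrt{1+\epsilon/4}-1)^2}\le3ne^{-\alpha\epsilon\min\{\epsilon,1\}/72}.\label{eq:lag}
\end{gather}
\end{theorem}

The first inequality in (\ref{eq:lag}) also contains the explicit bound of Theorem 7 in Ref.~\cite{HH22}, which has the same exponent and prefactor $4n$.

\subsection{Jacobi ensemble}

\begin{definition} [Jacobi ensemble]
For $a,b>0$, the $\beta$-Jacobi ensemble is the distribution on $-1<\mu_1<\cdots<\mu_n<1$ with density
\begin{equation}
f_\textnormal{Jac}(\mu)\propto\prod_{i<j}(\mu_j-\mu_i)^\beta\prod_{i=1}^n(1-\mu_i)^{a-1}(1+\mu_i)^{b-1}.
\end{equation}
\end{definition}

Write $y_1<\cdots<y_n$ for the zeros of $P_n^{2a/\beta-1,2b/\beta-1}(y)$, and set
\begin{equation}
N:=a+b+\beta(n-1).
\end{equation}

\subsubsection{Pointwise approximation}

\begin{theorem} [Theorem 5 in Ref.~\cite{HH22}] \label{thm:hj}
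With absolute constants $C_1,C_2>0$, every $\epsilon>0$ satisfies
\begin{equation}
\Pr\left(\max_i|\mu_i-y_i|>\epsilon\right)\le C_1ne^{-C_2(a+b)\epsilon^2}.
\end{equation}
\end{theorem}

Define angles $\theta_i,\phi_i\in(0,\pi/2)$ by
\begin{equation}
\mu_i=-\cos2\theta_i,\quad y_i=-\cos2\phi_i.
\end{equation}
The central result of this paper is

\begin{theorem} \label{thm:j}
For every $\epsilon>0$,
\begin{equation}
\Pr\left(\max_i|\theta_i-\phi_i|>\epsilon\right)\le3ne^{-N\epsilon^2/4}.
\end{equation}
\end{theorem}

Since $|\mu_i-y_i|\le2|\theta_i-\phi_i|$, it follows at once that
\begin{equation} \label{eq:jac}
\Pr\left(\max_i|\mu_i-y_i|>\epsilon\right)\le3ne^{-N\epsilon^2/16}.
\end{equation}
This implies Theorem \ref{thm:hj}, because $N\ge a+b$. Unlike that theorem, (\ref{eq:jac}) gives concentration when $n\to\infty$ with $a,b,\beta$ fixed.

Convexity of the Jacobi energy has been used before. Dumitriu and Paquette \cite{DP12} derived a logarithmic Sobolev inequality from it, and Chan-Ashing \cite{Cha26} used it in the angular variables to study the mixing of the Jacobi diffusion. Both restrict the parameters, and the resulting inequalities concern Euclidean distances rather than the maximal deviation. To control the latter, we use a monotonicity of the repulsion (Lemma \ref{l:mono}). Monotonicity of this kind is familiar from the comparison principle for Dyson Brownian motion \cite[Section 4.3]{AGZ10} and from the log-supermodularity of ordered Coulomb gases \cite{BKM24}. None of these results is needed below.

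\subsubsection{Moments}

Let
\begin{equation}
m:=\frac{b-a}N,\quad M_1:=\frac1n\sum_{i=1}^n\mu_i,\quad M_2:=\frac1n\sum_{i=1}^n(\mu_i-m)^2.
\end{equation}

\begin{theorem} [concentration of moments] \label{thm:m}
We have $\e M_1=m$. There is $c>0$, depending only on $\beta$, such that for every $\epsilon>0$,
\begin{equation}
\Pr(|M_1-\e M_1|>\epsilon)\le2e^{-Nn\epsilon^2/2},\quad\Pr(|M_2-\e M_2|>\epsilon)\le8e^{-cN\epsilon\min\{N\epsilon,n\}}.
\end{equation}
\end{theorem}

This is Theorem 6 in Ref.~\cite{HH22}, without the assumption $a+b=\Omega(1)$ made there. Our proof combines an integration by parts in the style of Aomoto \cite{Aom87} with the moment recursions of Stein's method \cite{Cha07}.

\section{Proofs} \label{s:p}

We first reduce the Laguerre case to Theorem \ref{thm:j} by the classical limit $a\to\infty$. Section \ref{s:j} then proves Theorems \ref{thm:j} and \ref{thm:m}, independently of each other and of this reduction.

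\subsection{Laguerre ensemble: Proof of Theorem \ref{thm:l}}

Take the Jacobi ensemble with $b=\alpha-(n-1)\beta/2$ and let $a\to\infty$. The variables $\lambda_i^{(a)}:=a(1+\mu_i)=2a\sin^2\theta_i$ have the Laguerre density with $e^{-\lambda/2}$ replaced by $(1-\lambda/(2a))_+^{a-1}$. This factor tends to $e^{-\lambda/2}$ and is at most $e^{-\lambda/4}$ for $a\ge2$. By dominated convergence, $\lambda^{(a)}$ converges in distribution to the Laguerre ensemble. Likewise, the formula \cite[Eqs.~(4.1.3), (5.3.4)]{Sze75}
\begin{equation}
\lim_{p\to\infty}(-1)^nP_n^{p,q}(2x/p-1)=L_n^{(q)}(x)
\end{equation}
with $p=2a/\beta-1$ and $q=2b/\beta-1=2\alpha/\beta-n$ shows that $x_i^{(a)}:=a(1+y_i)=2a\sin^2\phi_i$ tends to $x_i$. Since the sine is $1$-Lipschitz and $N\ge a$, Theorem \ref{thm:j} gives
\begin{equation}
\Pr\left(\max_i\left|\sqrt{\lambda_i^{(a)}}-\sqrt{x_i^{(a)}}\right|>s\right)\le\Pr\left(\max_i|\theta_i-\phi_i|>\frac s{\sqrt{2a}}\right)\le3ne^{-s^2/8}.
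\end{equation}
Letting $a\to\infty$ proves (\ref{eq:sqrt}).

To remove the square roots, we use the standard bound $x_n\le8\alpha$. (By the three-term recurrence \cite[Eq.~(5.1.10)]{Sze75}, the $x_i/\beta$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2k+q+1$, $0\le k<n$, and off-diagonal entries $\sqrt{k(k+q)}$, $1\le k<n$. As $k$ and $k+q+1$ are at most $2\alpha/\beta$, all row sums are at most $8\alpha/\beta$.) Choose $s=\sqrt{8\alpha}(\sqrt{1+\epsilon/4}-1)$. Then $|\sqrt{\lambda_i}-\sqrt{x_i}|\le s$ implies
\begin{equation}
|\lambda_i-x_i|\le s(2\sqrt{8\alpha}+s)=2\alpha\epsilon.
\end{equation}
This proves (\ref{eq:lag}), since $(\sqrt{1+\epsilon/4}-1)^2\ge\epsilon^2/(64+8\epsilon)$.\qed

\subsection{Jacobi ensemble} \label{s:j}

Put $u_i:=(1+\mu_i)/2=\sin^2\theta_i$. Both integrations by parts below involve expectations that are finite because
\begin{equation} \label{eq:int}
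\e\frac{u_i(1-u_i)}{|u_i-u_j|}<\infty,\quad i\ne j.
\end{equation}
To see this, bound the other factors $|u_k-u_l|^\beta$ in the density by $1$. What remains is the integrability of $u^b(1-u)^av^{b-1}(1-v)^{a-1}|u-v|^{\beta-1}$ on $[0,1]^2$, which is clear using polar coordinates at the corners $(0,0)$ and $(1,1)$.

\subsubsection{Pointwise approximation: Proof of Theorem \ref{thm:j}}

The angles have density
\begin{equation}
g(\theta)\propto\prod_{i<j}(u_j-u_i)^\beta\prod_{i=1}^n(\sin\theta_i)^{2b-1}(\cos\theta_i)^{2a-1}
\end{equation}
on $D:=\{0<\theta_1<\cdots<\theta_n<\pi/2\}$, and we set $g=0$ elsewhere. To every configuration of angles we append two fixed points $\theta_0=0$ and $\theta_{n+1}=\pi/2$. Assign charges $c_0=b$, $c_1=\cdots=c_n=\beta$, $c_{n+1}=a$. For $1\le i\le n$, define the force
\begin{equation} \label{eq:F}
F_i(\theta):=\sum_{j\ne i}c_j\frac{\sin2\theta_i}{u_i-u_j}=\sum_{j\ne i}c_j\big(\cot(\theta_i-\theta_j)+\cot(\theta_i+\theta_j)\big),
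\end{equation}
where $j$ runs from $0$ to $n+1$. Thus $\sum_{j\ne i}c_j=N$, and on $D$,
\begin{equation} \label{eq:dg}
\partial_i\ln g=F_i(\theta)-\cot\theta_i+\tan\theta_i.
\end{equation}

The zeros are in equilibrium: $F_i(\phi)=0$. Indeed, $P=P_n^{p,q}$ satisfies \cite[Eq.~(4.2.1)]{Sze75}
\begin{equation}
(1-y^2)P''+\big((q+1)(1-y)-(p+1)(1+y)\big)P'+n(n+p+q+1)P=0.
\end{equation}
Evaluating at $y_i$, where $P''/P'=2\sum_{1\le j\le n,\,j\ne i}1/(y_i-y_j)$, gives Stieltjes' relation $\sum_{j\ne i}c_j/(y_i-y_j)=0$ with $y_0=-1$ and $y_{n+1}=1$.

For $t\ge0$, let $\rho=\rho(t)$ be the shifted configuration
\begin{equation}
\rho_i:=\max\{\phi_i-t,0\},\quad1\le i\le n.
\end{equation}
If $\rho_i>0$, then $\rho_i-\rho_j$ is nonzero and has the sign of $i-j$ for every $j\ne i$.

\begin{lemma} \label{l:force}
If $\rho_i>0$, then $F_i(\rho)\ge2Nt$.
\end{lemma}

\begin{proof}
Let $t_j:=\phi_j-\rho_j\in[0,t]$, so that $t_i=t$. On the segment from $\phi$ to $\rho$, the arguments of the two cotangents in (\ref{eq:F}) decrease by $t-t_j$ and $t+t_j$ without meeting a pole. Since $\cot'\le-1$, the sum of these cotangents increases by at least $2t$. Multiply by $c_j$, sum over $j$, and use $F_i(\phi)=0$.
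\end{proof}

We may assume that $\epsilon<\pi/2$. Let
\begin{equation}
\delta:=\epsilon/2,\quad\psi(\theta):=\min\{\tan\theta/\tan\delta,1\}.
\end{equation}
The only purpose of the nondecreasing cutoff $\psi$ is to absorb the singular term $-\cot\theta_i$ in (\ref{eq:dg}). We have $\psi'=\psi(\cot\theta+\tan\theta)$ for $\theta<\delta$, while $\psi'=0$ and $\cot\theta\le1/\delta$ for $\theta>\delta$. Hence, almost everywhere on $D$,
\begin{equation} \label{eq:cut}
\partial_i\big(\psi(\theta_i)g\big)\ge\psi(\theta_i)\big(F_i(\theta)-1/\delta\big)g.
\end{equation}

\begin{lemma} \label{l:mono}
Let $\theta\in D$ and $S:=\{i:\theta_i<\rho_i\}\subseteq\{1,\ldots,n\}$. Then,
\begin{equation}
\sum_{i\in S}\psi(\theta_i)F_i(\theta)\ge\sum_{i\in S}\psi(\rho_i)F_i(\rho).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi(\theta_i)\sin2\theta_i=G(u_i)$, where $G(u):=2\min\{u\cot\delta,\sqrt{u(1-u)}\}$ is concave and nonnegative on $[0,1]$. The left-hand side equals
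\begin{equation} \label{eq:pairs}
\beta\sum_{i,j\in S,\,i<j}\frac{G(u_i)-G(u_j)}{u_i-u_j}+\sum_{i\in S,\,j\notin S}c_j\frac{G(u_i)}{u_i-u_j}.
\end{equation}
By concavity, the chord slopes in the first sum are nonincreasing in both variables. On either side of $u_i=u_j$, the fraction in the second sum is nondecreasing in $u_j$. It is also nonincreasing in $u_i$, being a chord slope plus $G(u_j)/(u_i-u_j)$. Now keep $S$ fixed and move along the segment from $\rho$ to $\theta$. No denominator vanishes, $u_i$ decreases for $i\in S$, and $u_j$ does not decrease for $j\notin S$. So no term of (\ref{eq:pairs}) decreases.
\end{proof}

\begin{proof} [Proof of Theorem \ref{thm:j}]
Let $g_i$ be the marginal density of $\theta_i$, and consider the weighted count
\begin{equation}
W(t):=\sum_{i=1}^n\psi(\rho_i)\Pr(\theta_i<\rho_i).
\end{equation}
With the other angles fixed, $\psi(\theta_i)g$ is absolutely continuous in $\theta_i\in[0,\rho_i]$ and vanishes at $0$, because $\beta,b>0$. Therefore $\partial_i(\psi(\theta_i)g)$ integrates to $\psi(\rho_i)g_i(\rho_i)$ over $\{\theta_i<\rho_i\}$. The integral converges absolutely by (\ref{eq:int}). The function $W$ is absolutely continuous, and for almost every $t$,
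\begin{align}
-W'(t)&\ge\sum_{i:\rho_i>0}\psi(\rho_i)g_i(\rho_i)&&\text{since $\psi$ is nondecreasing}\nonumber\\
&\ge\e\sum_{i\in S}\psi(\theta_i)\big(F_i(\theta)-1/\delta\big)&&\text{by (\ref{eq:cut})}\nonumber\\
&\ge\e\sum_{i\in S}\psi(\rho_i)\big(F_i(\rho)-1/\delta\big)&&\text{by Lemma \ref{l:mono} and $\psi(\theta_i)\le\psi(\rho_i)$}\nonumber\\
&\ge(2Nt-1/\delta)W(t)&&\text{by Lemma \ref{l:force}.}
\end{align}
Integrating from $0$ to $\delta$ gives $W(\delta)\le e^{1-N\delta^2}W(0)$. The event $\theta_i<\phi_i-2\delta$ is possible only if $\rho_i(\delta)>\delta$, in which case $\psi(\rho_i(\delta))=1$. Thus,
\begin{equation}
\sum_{i=1}^n\Pr(\theta_i<\phi_i-\epsilon)\le W(\delta)\le e^{1-N\epsilon^2/4}\sum_{i=1}^n\Pr(\theta_i<\phi_i).
\end{equation}
The reflection $\theta_i\mapsto\pi/2-\theta_{n+1-i}$ exchanges $a$ and $b$, both for the ensemble and for the zeros. So the same bound holds for the events $\theta_i>\phi_i+\epsilon$ and $\theta_i>\phi_i$. Adding the two bounds yields
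\begin{equation}
\sum_{i=1}^n\Pr(|\theta_i-\phi_i|>\epsilon)\le ne^{1-N\epsilon^2/4}\le3ne^{-N\epsilon^2/4}.\qedhere
\end{equation}
\end{proof}

\subsubsection{Moments: Proof of Theorem \ref{thm:m}}

In this part all indices run from $1$ to $n$. Let $v_i:=\mu_i-m$. Using $1-\mu_i^2=1-\mu_i\mu_j-\mu_i(\mu_i-\mu_j)$, we compute
\begin{equation}
\partial_i\big((1-\mu_i^2)f_\textnormal{Jac}\big)=B_if_\textnormal{Jac},\quad B_i:=-Nv_i+\beta\sum_{j\ne i}\frac{1-\mu_i\mu_j}{\mu_i-\mu_j}.
\end{equation}
The function $(1-\mu_i^2)f_\textnormal{Jac}$ vanishes when $\mu_i$ meets a neighbor or an endpoint, and $B_i$ is integrable by (\ref{eq:int}). Hence, for any polynomials $h_1,\ldots,h_n$ in $\mu$,
\begin{equation} \label{eq:ibp}
\e\sum_i\big(h_iB_i+(1-\mu_i^2)\partial_ih_i\big)=0.
\end{equation}

\begin{proof} [Proof of the bound for $M_1$]
Let $X:=\sum_iv_i=n(M_1-m)$, so that $\sum_iB_i=-NX$. Taking $h_i=1$ in (\ref{eq:ibp}) gives $\e X=0$. Taking $h_i=X^{2k-1}$ gives $N\e X^{2k}\le(2k-1)n\e X^{2k-2}$. Thus,
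\begin{equation} \label{eq:X}
\e X^{2k}\le(2k-1)!!\,(n/N)^k,\quad k\ge1.
\end{equation}
Summing the power series gives $\e\cosh(sX)\le e^{ns^2/(2N)}$. Markov's inequality with $s=N\epsilon$ completes the proof.
\end{proof}

\begin{proof} [Proof of the bound for $M_2$]
Below, $C$ denotes constants depending only on $\beta$, and $\|\cdot\|$ is the $L^{2k}$ norm for an integer $k\ge1$. Let $Q:=N\sum_iv_i^2=NnM_2$. For a polynomial $h$, taking $h_i=v_ih(Q)$ in (\ref{eq:ibp}) gives
\begin{equation} \label{eq:Q}
\e\big((Q-R)h(Q)\big)=2\e\left(h'(Q)N\sum_i(1-\mu_i^2)v_i^2\right),
\end{equation}
where
\begin{equation}
R:=\sum_i(1-\mu_i^2)+\beta\sum_{i<j}(1-\mu_i\mu_j)=\left(1-\frac\beta2\right)\sum_i(1-\mu_i^2)+\frac{\beta n^2}2(1-M_1^2).
\end{equation}
The choice $h=1$ shows that $\e Q=\e R\le Cn^2$. Moreover, $R$ differs from the constant $\beta n^2(1-m^2)/2$ by at most $Cn(1+|X|)$. We have $\|X\|\le C\sqrt k$: for $n\ge2$ this follows from (\ref{eq:X}) and $N\ge\beta n/2$, and for $n=1$ from $|X|\le2$. Therefore $\|R-\e R\|\le Cn\sqrt k$.

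Let $Z:=Q-\e Q$ and take $h(Q)=Z^{2k-1}$. Since $h'\ge0$, (\ref{eq:Q}) implies that
\begin{equation}
\e Z^{2k}\le\e\big((R-\e R)Z^{2k-1}\big)+4k\e\big((Z+\e Q)Z^{2k-2}\big).
\end{equation}
By H\"older's inequality, $\|Z\|^2\le(Cn\sqrt k+4k)\|Z\|+Ckn^2$, and so $\|Z\|\le C(n\sqrt k+k)$. Markov's inequality now gives
\begin{equation}
\Pr\big(|Z|>eC(n\sqrt k+k)\big)\le e^{-2k}.
\end{equation}
Choose $k=\lfloor(c/2)N\epsilon\min\{N\epsilon,n\}\rfloor$, with $c$ small enough that $eC(n\sqrt k+k)\le Nn\epsilon$. Then,
\begin{equation}
\Pr(|M_2-\e M_2|>\epsilon)\le e^{-2k}\le8e^{-cN\epsilon\min\{N\epsilon,n\}},
\end{equation}
which also holds trivially if $k=0$.
\end{proof}

\end{document}
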